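\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem,a4wide,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Problem}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cc}{\mathfrak C_c}
\newcommand{\uu}{\mathfrak u}
\newcommand{\en}{\mathfrak e}
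\newcommand{\rg}{\mathbf r}
\newcommand{\sr}{\mathbf s}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}
\title[Bounded homomorphisms between $L^P$-operator algebras]{Bounded homomorphisms between $L^P$-operator algebras of twisted groupoids and self-similar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\subseteq[1,\infty]$ contain at least two parameters. We prove that bounded homomorphisms into reduced or essential $L^P$-operator algebras of twisted \'etale groupoids preserve large-scale geometry. If such a homomorphism is nonzero and its domain comes from a minimal groupoid with compact unit space, then the finite pieces of the free orbits of that groupoid embed regularly, with uniform constants, into the target groupoid. The homomorphism need not be contractive, unital or compatible with diagonals, and the groupoids need not be Hausdorff or amenable. The result covers Hahn's $I$-norm algebras and all symmetrised $L^{p,*}$-operator algebras with $p\neq2$.

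The conclusion is optimal: the $L^P$ uniform Roe algebra of a countable group embeds into a matrix algebra over that of another if and only if there is a regular map between the groups. We deduce that for these $P$ the embedding theorems of Kirchberg and of Pimsner--Voiculescu fail even for bounded homomorphisms, and that algebras of self-similar actions form an infinite hierarchy under embeddability. In an appendix we show that over no field does the Leavitt algebra $L_2$ contain its tensor square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two classical embedding theorems show how much a $C^*$-algebra forgets about the dynamics it was built from. Pimsner and Voiculescu \cite{PV} embedded the irrational rotation algebra into an AF algebra. Kirchberg embedded every separable exact $C^*$-algebra into the Cuntz algebra $\OO_2$, see \cite{KP}. Thus the $C^*$-algebra of every second countable amenable \'etale groupoid sits inside the $C^*$-algebra of a groupoid whose Cayley graphs are trees.

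The $L^p$-operator algebras introduced by Phillips \cite{Phillips} are more rigid when $p\ne2$. Choi, Gardella and Thiel \cite{CGT} recovered a topologically principal groupoid from the isometric isomorphism class of its reduced $L^p$-operator algebra. This was extended to twists in \cite{HO}, and to $I$-norm and symmetrised algebras of ample groupoids in \cite{GPT}; see \cite{GR} for $\ell^1$-crossed products. An $L^p$-version of Kirchberg's theorem was asked for in \cite[Question 7.12]{CGT}. Gardella and Gundelach \cite{GG} showed that there is none for unital contractive homomorphisms, and they excluded unital contractive AF-embeddings of irrational rotation algebras.

All these results concern maps that are at least contractive, and for groupoids the starting point is that such maps preserve hermitian elements, and hence diagonals. A homomorphism that is merely bounded need not do so, and it can be far from combinatorial. For instance, for $\alpha>0$ the Fourier multiplier $e^{i\alpha|\vartheta|}$, $\vartheta\in[-\pi,\pi]$, generates a bounded group of operators on $\ell^p(\Z)$ for every $1<p<\infty$, cf.\ \cite{LO}. This group splits a point mass into two wave packets that travel in opposite directions at the speed $\alpha$, which may be irrational.

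Kwa\'sniewski and Mundey \cite{KM}, building on \cite{BKM,BKM2}, recently associated full, reduced and essential $L^P$-operator algebras to twisted self-similar actions, for any nonempty set of parameters $P\subseteq[1,\infty]$. Their criteria for simplicity and pure infiniteness do not depend on $P$, so in this respect the algebras resemble $C^*$-algebras. We show that with respect to homomorphisms they behave in the opposite way as soon as $P$ has two elements. The new features are the following:
\begin{enumerate}[label=(\alph*)]
\item\label{new1} we treat \emph{all nonzero bounded homomorphisms};
\item\label{new2} we allow \emph{non-Hausdorff, non-amenable and twisted groupoids};
\item\label{new3} we find \emph{the exact geometric relation} that is preserved.
\end{enumerate}

Ad \ref{new1}. The closest results for non-contractive maps concern uniform Roe algebras \cite{BV}, following \cite{BFV}. They assume that the embedding preserves compact operators or has hereditary range. We put no condition on the range.

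Ad \ref{new2}. We only use that the target acts by band-dominated operators on its source fibres. So the algebras of arbitrary self-similar actions from \cite{KM}, their Toeplitz versions and their cores are all admissible targets.

Ad \ref{new3}. The relation is the existence of \emph{regular maps} in the sense of Benjamini, Schramm and Tim\'ar \cite{BST}, that is, coarsely Lipschitz maps with fibres of bounded size. Growth, asymptotic dimension and the separation profile are monotone under such maps.

\subsection*{The rigidity theorem}
The source fibres $\Gg_x$ of a $\sigma$-compact \'etale groupoid $\Gg$ carry a natural large-scale geometry. For a transformation groupoid $\Gamma\ltimes X$ it is the geometry of $\Gamma$. We write $\Gg_x\preceq\Hh$ if all finite subsets of $\Gg_x$ admit regular maps into source fibres of $\Hh$, with common constants (Definition~\ref{def:regular}). We call a unit \emph{free} if its isotropy group is trivial. Our main result is as follows (see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

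\begin{thmx}[Embedding rigidity]\label{thmx:A}
Let $(\Gg,\LL)$ and $(\Hh,\MM)$ be twisted $\sigma$-compact \'etale groupoids, and assume that the unit space $X$ of $\Gg$ is compact. Let $P,Q\subseteq[1,\infty]$, where $Q$ is nonempty and $P$ has at least two elements. Suppose that there is a nonzero bounded homomorphism from one of the algebras
\[
F^Q(\Gg,\LL),\quad F^Q_\red(\Gg,\LL),\quad F^Q_\ess(\Gg,\LL)\qquad\text{to}\qquad F^P_\red(\Hh,\MM)\quad\text{or}\quad F^P_\ess(\Hh,\MM).
\]
Then there is a nonempty closed invariant set $X_0\subseteq X$ such that $\Gg_x\preceq\Hh$ for every free $x\in X_0$. In particular, if $\Gg$ is minimal, this holds for every free $x\in X$. If $\Hh$ is Hausdorff and has compact unit space, then each such $\Gg_x$ admits a regular map into a single fibre $\Hh_y$.
\end{thmx}

For $P=\{1,\infty\}$ the reduced target is Hahn's $I$-norm algebra, and for $P=\{p,p'\}$ it is the symmetrised algebra of \cite{AO}. For crossed products by free actions of $\Gamma$ and arbitrary actions of $\Lambda$ on compact spaces, the theorem says that a nonzero bounded homomorphism yields a regular map $\Gamma\to\Lambda$. The next result shows that no stronger geometric conclusion is possible (see Theorem~\ref{thm:converse}). Here $B^P_u(\Gamma)$ is the $L^P$ uniform Roe algebra.

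\begin{thmx}[Sharpness]\label{thmx:B}
Let $P$ have at least two elements. For countable groups $\Gamma$ and $\Lambda$ the following are equivalent:
\begin{enumerate}
\item there is a regular map $\Gamma\to\Lambda$;
\item there is an isometric homomorphism $B^P_u(\Gamma)\to M_n(B^P_u(\Lambda))$ for some $n$;
\item there is a nonzero bounded homomorphism $B^P_u(\Gamma)\to M_n(B^P_u(\Lambda))$ for some $n$.
\end{enumerate}
\end{thmx}

\subsection*{Cuntz algebras, self-similar actions and AF-embeddings}
Let $\Gg_2$ be the Cuntz groupoid, so that $F^P_\red(\Gg_2^m)$ is the $m$-th tensor power of the $L^P$ Cuntz algebra. Let $(\Z^d,E_d)$ be the self-similar action given by the $d$-dimensional binary adding machine. The $C^*$-algebras of all these systems embed into $\OO_2$. The following is proved in Subsection~\ref{sub:Cuntz}.

\begin{thmx}[Failure of Kirchberg's theorem]\label{thmx:C}
Let $P$ have at least two elements.
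\begin{enumerate}
\item A nonzero bounded homomorphism $F^P_\red(\Gg_2^m)\to F^P_\red(\Gg_2^n)$ exists if and only if $m\le n$.
\item If $d>e\ge1$, then every bounded homomorphism $\OO^P(\Z^d,E_d)\to\OO^P_\red(\Z^e,E_e)$ is zero. So is every bounded homomorphism $\OO^P(\Z,E_1)\to F^P_\red(\Gg_2)$.
\item If $\Hh$ has finite asymptotic dimension, then for large $m$ every bounded homomorphism $F^P_\red(\Gg_2^m)\to F^P_\red(\Hh,\MM)$ is zero.
\end{enumerate}
\end{thmx}

By an \emph{AF $L^P$-algebra} we mean $F^P_\red(\Hh)$ for an AF groupoid $\Hh$. The next theorem is proved in Subsection~\ref{sub:AF}. Its second item applies to irrational rotation algebras.

\begin{thmx}[Failure of AF-embeddability]\label{thmx:D}
Let $P$ have at least two elements.
\begin{enumerate}
\item Let $\Gg$ be a minimal, principal, second countable, ample Hausdorff groupoid with compact unit space. Then $F^P_\red(\Gg)$ has a nonzero bounded homomorphism into an AF $L^P$-algebra if and only if $\Gg$ is AF.
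\item If $F^P(\Gamma\ltimes X)$ has such a homomorphism, for a minimal topologically free action of a countable group on a compact space, then $\Gamma$ is locally finite.
\item If the core $\OO^P(\Gamma,E,\sigma)_0$ has such a homomorphism, for a faithful self-similar action of a countable group on a finite alphabet with any twist, then $\Gamma$ is locally finite.
\end{enumerate}
\end{thmx}

Theorem~\ref{thmx:A} does not cover bounded homomorphisms for a single exponent, and for $P=\{2\}$ it is false. It does contain the result of \cite{GG} on unital contractive maps between tensor powers of $\OO_2^p$, see Remark~\ref{rem:contractive}.

\subsection*{The method}
If $p<q$ lie in $P$, then an element of the target has columns in $\ell^p$ and rows in $\ell^{q'}$. The pointwise product of a row and a column therefore lies in $\ell^s$ for some $s<1$, so most of its mass sits on boundedly many points. As the groupoid acts, this mass may split into clusters that drift apart, as in the example above. We introduce a bounded energy that increases with every splitting. For a nearly maximal configuration the heavy clusters cannot split again, and the position of one of them defines the regular map.

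This is a concentration-compactness argument in the spirit of Lions \cite{Lions}, carried out with the limit operators of \v{S}pakula and Willett \cite{SW}. The idea that large matrix coefficients force a homomorphism to be geometric is familiar from the height theorem of Ioana, Popa and Vaes \cite{IPV} and from rigidity of Roe algebras. The commutative prototypes of Theorem~\ref{thmx:A} are the theorems of Beurling--Helson \cite{BH} and Lebedev--Olevskii \cite{LO} on multipliers with bounded powers.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:limits} discusses limit spaces. In Section~\ref{sec:pairs} we introduce eigenpairs and their energy. We prove Theorem~\ref{thmx:A} in Section~\ref{sec:main} and derive the applications in Section~\ref{sec:app}. The appendix contains a purely algebraic counterpart of Theorem~\ref{thmx:C}(1), which answers the question left open by Brownlowe and S{\o}rensen \cite{BS} for Leavitt algebras over fields.

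\section{Twisted groupoids and their orbits}\label{sec:prelim}

\subsection{Twisted groupoid $L^P$-operator algebras}
We use the conventions of \cite[Sections 1 and 2]{KM}. All \'etale groupoids are $\sigma$-compact and have a locally compact Hausdorff unit space, but they need not be Hausdorff. We write $\rg,\sr$ for the range and source maps and put $\Gg_x\coloneqq\sr^{-1}(x)$. If $\Gg$ is topologically free, then its non-free units form a countable union of compact nowhere dense sets, so free units exist.

Let $\LL$ be a twist, that is, a Fell line bundle over $\Gg$. A \emph{monomial} is a continuous compactly supported section of $\LL$ over an open bisection, extended by zero. The monomials span the convolution $*$-algebra $\Cc(\Gg,\LL)$. Products and adjoints of monomials are monomials, $\|nm\|_\infty\le\|n\|_\infty\|m\|_\infty$, and $n^*n$ is a continuous function on the unit space. We say that a monomial $n$ \emph{peaks at} $\gamma$ if $\|n\|_\infty=|n(\gamma)|=1$. Then $(n^*n)(\sr(\gamma))=1$. Every arrow has a neighbourhood at all of whose points a single monomial peaks.

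The algebra $F^P_\red(\Gg,\LL)$ is the completion of $\Cc(\Gg,\LL)$ in the supremum of the norms of the regular representations on $\ell^p(\Gg,\LL)$, $p\in P$. For $F^P_\ess(\Gg,\LL)$ one restricts these representations to the Hausdorff points of $\Gg$, and $F^P(\Gg,\LL)$ is the universal version. In each of the three algebras a monomial $n$ has norm at most $\|n\|_\infty$. Hence a nonzero bounded homomorphism defined on any of them restricts to a nonzero representation of the following kind.

\begin{definition}
A \emph{bounded representation} of $(\Gg,\LL)$ in a Banach algebra $B$ is a homomorphism $\Phi\colon\Cc(\Gg,\LL)\to B$ for which there is $C>0$ with $\|\Phi(n)\|\le C\|n\|_\infty$ for all monomials $n$.
\end{definition}

\subsection{Regular maps}
By a \emph{space} we mean a set $W$ with a metric $d\colon W\times W\to\N\cup\{\infty\}$, where $0\in\N$, such that for each finite $R$ the balls of radius $R$ have uniformly bounded cardinality. The \emph{components} of $W$ are the classes of the relation $d<\infty$. A subset is \emph{$R$-connected} if any two of its points are joined within it by a chain of steps of length at most $R$.

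\begin{definition}\label{def:regular}
Let $\rho\colon\N\to\N$ be nondecreasing and let $N\in\N$. A map $c\colon V\to W$ between spaces is \emph{$\rho$-controlled} if $d(c(v),c(v'))\le\rho(d(v,v'))$ whenever $d(v,v')<\infty$. It is \emph{$(\rho,N)$-regular} if in addition each of its fibres has at most $N$ points. It is \emph{regular} if this holds for some $\rho$ and $N$. We write $V\preceq W$ if there are $\rho$ and $N$ such that every finite subset of $V$ admits a $(\rho,N)$-regular map to $W$.
\end{definition}

Recall that $\asdim W\le k$ if for every $R$ there is a colouring of $W$ with $k+1$ colours whose monochromatic $R$-connected subsets have uniformly bounded cardinality, see \cite{BD}.

\begin{lemma}[cf.\ \cite{BST}]\label{lem:asdim}
If $V\preceq W$, then $\asdim V\le\asdim W$.
\end{lemma}
\begin{proof}
Take a colouring of $W$ whose monochromatic $\rho(R)$-connected subsets have at most $S$ points. It pulls back to a colouring of any finite subset of $V$ whose monochromatic $R$-connected subsets have at most $NS$ points. By compactness $V$ itself has such a colouring.
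\end{proof}

Let $\Gg$ be an \'etale groupoid. Choose symmetric open sets $K_1\subseteq K_2\subseteq\cdots$ that cover $\Gg$, are each contained in a compact set, and satisfy $K_mK_n\subseteq K_{m+n}$. For distinct arrows with the same source put
\[
d(\gamma,\gamma')\coloneqq\min\{m:\gamma'\gamma^{-1}\in K_m\},
\]
and put $d(\gamma,\gamma')\coloneqq\infty$ if the sources differ. Each $K_m$ is covered by finitely many bisections, so $\Gg$ becomes a space. Its components are the fibres $\Gg_x$, and right translations are isometries between them. Another choice of the sets $K_m$ changes the metric only up to control functions.

\begin{lemma}\label{lem:global}
Let $\Hh$ be Hausdorff with compact unit space, and let $V$ be a space with one component. If $V\preceq\Hh$, then there is a regular map $V\to\Hh_y$ for some unit $y$.
\end{lemma}
\begin{proof}
Write $V=\{v_0,v_1,\dots\}$ and take $(\rho,N)$-regular maps $c_k\colon\{v_0,\dots,v_k\}\to\Hh$. After a right translation, $c_k(v_0)$ is a unit. Then for each $v$ the arrows $c_k(v)$ stay in a compact set. Let $c(v)$ be their limit along a free ultrafilter. All the arrows $c(v)$ have the same source $y$.

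If $d(v,v')\le m$, then $c(v')c(v)^{-1}$ lies in the compact set $\overline{K_{\rho(m)}}\cup\Hh^0$. So $c$ is controlled. If $c(v)=c(v')$, then for almost all $k$ the arrows $c_k(v)$ and $c_k(v')$ lie in one bisection and have the same source, and so they are equal. Hence the fibres of $c$ have at most $N$ points.
\end{proof}

\subsection{Uniform Roe algebras}
A matrix $b=(b(z,z'))_{z,z'\in W}$ with bounded entries has \emph{finite propagation} if for some finite $R$ we have $b(z,z')=0$ whenever $d(z,z')>R$. Such matrices act on every $\ell^p(W)$. Their completion in the norm $\sup_{p\in P}\|b\|_{\ell^p\to\ell^p}$ is the \emph{uniform Roe algebra} $B^P_u(W)$. Its elements are determined by their matrices, and they commute with the indicator function of every component. For a countable group $\Lambda$ we put $M_n(B^P_u(\Lambda))\coloneqq B^P_u(\Lambda\times\{1,\dots,n\})$.

\begin{remark}\label{rem:embed}
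Choose a unit vector in each fibre of a twist $\MM$ over $\Hh$. Then the regular representations take $\Cc(\Hh,\MM)$ to matrices of finite propagation on the space $\Hh$. This embeds $F^P_\red(\Hh,\MM)$ isometrically into $B^P_u(\Hh)$. The same holds for $F^P_\ess(\Hh,\MM)$ if we extend matrices by zero outside the Hausdorff points.
\end{remark}

\section{Limit spaces}\label{sec:limits}

In Sections~\ref{sec:limits}--\ref{sec:main} we fix $1\le p<q\le\infty$ and write $B(W)\coloneqq B^{\{p,q\}}_u(W)$. Let $q'$ be the conjugate exponent of $q$. Both $p$ and $q'$ are finite, and the number $s$ defined by
\begin{equation}\label{eq:s}
\frac1s=\frac1p+\frac1{q'}
\end{equation}
satisfies $s<1$. The algebra $B(W)$ acts contractively on \emph{columns} $\xi\in\ell^p(W)$ from the left, and on \emph{rows} $\eta\in\ell^{q'}(W)$ from the right. Since $\ell^p\subseteq\ell^q$, the pairing $\langle\eta,\xi\rangle\coloneqq\sum_z\eta(z)\xi(z)$ is defined, and $\langle\eta b,\xi\rangle=\langle\eta,b\xi\rangle$. By H\"older's inequality, the pointwise product satisfies
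\begin{equation}\label{eq:Holder}
\sum_z|\eta(z)\xi(z)|^s\le\|\eta\|_{q'}^s\|\xi\|_p^s .
\end{equation}
For a summable function $\theta$ on $W$ and $S\subseteq W$ we write $\theta(S)\coloneqq\sum_{z\in S}\theta(z)$.

\subsection{Ultrapowers}
Let $\uu$ be an ultrafilter on a set $I$. The set-theoretic ultrapower $W^\uu$ is a space with the metric $d([z_i],[z_i'])\coloneqq\lim_\uu d(z_i,z_i')$. For subsets $S_i\subseteq W$ we denote their ultraproduct by $[S_i]\subseteq W^\uu$. If the $S_i$ have uniformly bounded cardinality, then $[S_i]$ is finite and each of its subsets is an ultraproduct of subsets of the $S_i$. In particular, balls in $W^\uu$ are ultraproducts of balls. If $Z$ is a component of $W$, then $Z^\uu$ is a union of components of $W^\uu$, and these unions are disjoint for different $Z$.

For a bounded family of functions $\xi_i$ on $W$ put $\xi^\uu([z_i])\coloneqq\lim_\uu\xi_i(z_i)$. Then $\|\xi^\uu\|_r\le\lim_\uu\|\xi_i\|_r$ for every $r>0$. For a matrix $b$ of finite propagation put $b^\uu([z_i],[z_i'])\coloneqq\lim_\uu b(z_i,z_i')$.

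\begin{lemma}[cf.\ \cite{SW}]\label{lem:limitop}
The map $b\mapsto b^\uu$ extends to a contractive homomorphism $B(W)\to B(W^\uu)$. For bounded families of columns and rows we have $(b\xi_i)^\uu=b^\uu\xi^\uu$ and $(\eta_ib)^\uu=\eta^\uu b^\uu$.
\end{lemma}
\begin{proof}
For matrices of finite propagation, multiplicativity and the two formulas involve only sums of bounded length. Finitely supported vectors on $W^\uu$ lift to finitely supported vectors on $W$ with the same norms, which gives contractivity. The general case follows by approximation.
\end{proof}

\begin{definition}
A \emph{limit space} of $W$ is $W$ itself, or a space obtained from $W$ by taking finitely many successive ultrapowers.
\end{definition}

Every finite subset of a limit space has an injective map to $W$ that preserves finite distances. By Lemma~\ref{lem:limitop}, $B(W)$ acts contractively on the columns and rows of every limit space, and from now on we write $b$ instead of $b^\uu$.

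\subsection{Tightness}
The next lemma is where we use that $s<1$. It says that no mass is lost in an ultrapower.

\begin{lemma}\label{lem:tight}
Let $\theta_i\colon W\to\C$ satisfy $\sum_z|\theta_i(z)|^s\le1$ for all $i\in I$.
\begin{enumerate}
\item For $\delta>0$ the set $D_i\coloneqq\{z:|\theta_i(z)|\ge\delta\}$ has at most $\delta^{-s}$ points. Moreover,
\[
\sum_{z\notin D_i}|\theta_i(z)|\le\delta^{1-s}\qquad\text{and}\qquad\sum_{z\notin[D_i]}|\theta^\uu(z)|\le\delta^{1-s}.
\]
\item For arbitrary subsets $S_i\subseteq W$ we have $\theta^\uu([S_i])=\lim_\uu\theta_i(S_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $|D_i|$ is clear. Outside $D_i$ we have $|\theta_i|\le\delta^{1-s}|\theta_i|^s$. The same holds for $\theta^\uu$ outside $[D_i]$, and $\sum|\theta^\uu|^s\le1$. This gives (1). The equality in (2) holds for the sets $S_i\cap D_i$, because they have bounded cardinality. By (1) it therefore holds for $S_i$ up to an error $2\delta^{1-s}$, and $\delta$ is arbitrary.
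\end{proof}

\section{Eigenpairs and their energy}\label{sec:pairs}

In this section and the next, $(\Gg,\LL)$ is a twisted \'etale groupoid with compact unit space $X$, and $\Phi$ is a nonzero bounded representation of $(\Gg,\LL)$ in $B(W)$ with constant $C$. The elements of $C(X)$ are monomials, and $1\in C(X)$ is the unit of $\Cc(\Gg,\LL)$. We also fix a number $t$ with $s<t<1$.

\begin{definition}
Let $W'$ be a limit space of $W$ and let $x\in X$. An \emph{eigenpair over $x$} on $W'$ consists of a column $\xi$ and a row $\eta$ on $W'$ such that
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\Phi(a)\xi=a(x)\xi$ and $\eta\Phi(a)=a(x)\eta$ for all $a\in C(X)$;
\item\label{E2} $\|\Phi(n)\xi\|_p\le1$ and $\|\eta\Phi(n)\|_{q'}\le1$ for all monomials $n$ with $\|n\|_\infty\le1$.
\end{enumerate}
Its \emph{density} is the pointwise product $\theta\coloneqq\eta\xi$. The \emph{weight} of a component $Z$ of $W'$ is the complex number $\theta(Z)$. The \emph{energy} of the eigenpair is
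\[
\en(\xi,\eta)\coloneqq\sum_Z|\theta(Z)|^t ,
\]
where $Z$ runs over the components of $W'$.
\end{definition}

Taking $n=1$ we see that $\|\xi\|_p,\|\eta\|_{q'}\le1$. By \eqref{eq:Holder} and subadditivity of $|\cdot|^s$ we get $\sum_Z|\theta(Z)|^s\le\sum_z|\theta(z)|^s\le1$. Consequently,
\begin{equation}\label{eq:energy}
\en(\xi,\eta)\le\max_Z|\theta(Z)|^{t-s}\le1 .
\end{equation}

\subsection{Translates and limits}

\begin{lemma}\label{lem:translate}
Let $(\xi,\eta)$ be an eigenpair over $x$, and let $n$ be a monomial that peaks at $\gamma\in\Gg_x$. Then $(\Phi(n)\xi,\eta\Phi(n^*))$ is an eigenpair over $\rg(\gamma)$, and it gives every component the same weight as $(\xi,\eta)$ does. Its density depends only on $\gamma$, not on $n$.
\end{lemma}
\begin{proof}
Let $S$ be an open bisection on which $n$ is continuous and compactly supported, and let $a\in C(X)$. Choose $a'\in C(X)$ with $a'(\sr(\alpha))=a(\rg(\alpha))$ for $\alpha$ in the support of $n$ in $S$. Then $an=na'$, $n^*a=a'n^*$ and $a'(x)=a(\rg(\gamma))$. This gives \ref{E1}. Condition \ref{E2} holds because products of monomials are monomials. Since $B(W)$ commutes with $1_Z$ for every component $Z$, and $(n^*n)(x)=1$,
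\[
\langle\eta\Phi(n^*),1_Z\Phi(n)\xi\rangle=\langle\eta,1_Z\Phi(n^*n)\xi\rangle=\langle\eta,1_Z\xi\rangle .
\]

Let $n'$ be another monomial that peaks at $\gamma$, with bisection $S'$. Multiplying $n'$ by a scalar in $\T$ does not change the density, so we may assume $n'(\gamma)=n(\gamma)$. Let $k\in C(X,[0,1])$ be supported in $\sr(S\cap S')$, with $k(x)=1$. Then $(n-n')k$ is a monomial, and its supremum norm tends to zero as the support of $k$ shrinks to $x$. Since $\Phi(n)\xi-\Phi(n')\xi=\Phi((n-n')k)\xi$, we get $\Phi(n)\xi=\Phi(n')\xi$. In the same way $\eta\Phi(n^*)=\eta\Phi(n'^*)$.
\end{proof}

We call the eigenpair in Lemma~\ref{lem:translate} a \emph{$\gamma$-translate} of $(\xi,\eta)$. An $\alpha$-translate of a $\gamma$-translate is an $\alpha\gamma$-translate.

\begin{lemma}\label{lem:limitpair}
Let $(\xi_i,\eta_i)$, $i\in I$, be eigenpairs on $W'$ over points $x_i$, with densities $\theta_i$. Then $(\xi^\uu,\eta^\uu)$ is an eigenpair on $(W')^\uu$ over $\lim_\uu x_i$, with density $\theta^\uu$. For every component $Z$ of $W'$, the weights of the components contained in $Z^\uu$ add up to $\lim_\uu\theta_i(Z)$.
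\end{lemma}
\begin{proof}
The limit $\lim_\uu x_i$ exists because $X$ is compact. Conditions \ref{E1} and \ref{E2} pass to the limit by Lemma~\ref{lem:limitop}. The last claim is Lemma~\ref{lem:tight}(2).
\end{proof}

\subsection{Existence}
We use the following classical fact: \emph{for $1\le r<2$, every bounded operator from $C(X)$ to an $\ell^r$-space is compact.} Indeed, such an operator is $2$-summing by Grothendieck's inequality, so it factors through a Hilbert space \cite[Chapters 2 and 3]{DJT}. Every operator from a Hilbert space to $\ell^r$ is compact by Pitt's theorem \cite[Section 2.1]{AK}.

\begin{proposition}\label{prop:exist}
There is an eigenpair of positive energy on some limit space of $W$.
\end{proposition}
\begin{proof}
By \eqref{eq:s}, either $p<2$ or $q'<2$. We assume $p<2$; in the other case one exchanges rows and columns. As $\Phi(1)\ne0$, there is a column $\xi_0\neq0$ with $\Phi(1)\xi_0=\xi_0$. The operator $a\mapsto\Phi(a)\xi_0$ from $C(X)$ to $\ell^p(W)$ is compact. Let $E$ be the closure of its range.

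The group $C(X,\T)$ acts on $E$ by uniformly bounded operators with relatively compact orbits. Hence its closure in the strong operator topology is a compact abelian group. By the Peter--Weyl theorem this group has a joint eigenvector $\xi\in E\setminus\{0\}$. Since $C(X,\T)$ spans $C(X)$, there is $x\in X$ with $\Phi(a)\xi=a(x)\xi$ for all $a\in C(X)$.

Choose $z\in W$ with $\xi(z)\ne0$. Let $k_i\in C(X,[0,1])$ be a net with $k_i(x)=1$ and with supports shrinking to $x$, and let $\uu$ be an ultrafilter refining the order filter. Put $\xi_i\coloneqq\xi$ and $\eta_i\coloneqq\delta_z\Phi(k_i)$, where $\delta_z$ is the point mass regarded as a row. We have $\|k_ia-a(x)k_i\|_\infty\to0$ for all $a\in C(X)$. So $(\xi^\uu,\eta^\uu)$ satisfies \ref{E1}, by Lemma~\ref{lem:limitop}. By \eqref{eq:Holder} and Lemma~\ref{lem:tight}(2), applied after rescaling,
\[
\langle\eta^\uu,\xi^\uu\rangle=\lim_\uu\langle\delta_z,\Phi(k_i)\xi\rangle=\xi(z)\ne0 .
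\]
Dividing $\xi^\uu$ by $C\|\xi^\uu\|_p$ and $\eta^\uu$ by $C\|\eta^\uu\|_{q'}$, we get \ref{E2}. Some component has nonzero weight, so the energy is positive.
\end{proof}

\section{The rigidity theorem}\label{sec:main}

\subsection{Eigenpairs of nearly maximal energy}
Let $\en_{\max}$ be the supremum of the energies of all eigenpairs on all limit spaces of $W$. By \eqref{eq:energy} and Proposition~\ref{prop:exist} we have $0<\en_{\max}\le1$. Put
\[
\kappa\coloneqq(\en_{\max}/2)^{1/(t-s)} .
\]

\begin{lemma}\label{lem:concave}
There is $\varepsilon\in(0,\en_{\max}/2)$ with the following property. Suppose that complex numbers $w_k$ have the sum $w$, where $\kappa\le|w|\le1$, and that $\sum_k|w_k|^t\le|w|^t+\varepsilon$. Then $\sum_{k\ne k_0}|w_k|\le\kappa/10$ for some index $k_0$.
\end{lemma}
\begin{proof}
Let $M=|w_{k_0}|$ be the largest modulus. We have
\[
|w|\le\sum_k|w_k|\le M^{1-t}(|w|^t+\varepsilon)\le M^{1-t}|w|^t(1+\varepsilon\kappa^{-t}),
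\]
so $M^t\ge|w|^t(1+\varepsilon\kappa^{-t})^{-t/(1-t)}$. Therefore
\[
\Big(\sum_{k\ne k_0}|w_k|\Big)^t\le\sum_{k\ne k_0}|w_k|^t\le\varepsilon+1-(1+\varepsilon\kappa^{-t})^{-t/(1-t)} .
\]
The right-hand side tends to zero with $\varepsilon$.
\end{proof}

We now fix an eigenpair $(\xi,\eta)$ of energy greater than $\en_{\max}-\varepsilon$. Say that it lies over $x_0\in X$ and lives on the limit space $W'$. By \eqref{eq:energy} some component $Z$ of $W'$ has a weight $w$ with $\kappa\le|w|\le1$. For $\gamma\in\Gg_{x_0}$ let $\theta_\gamma$ be the density of a $\gamma$-translate of $(\xi,\eta)$, restricted to $Z$. By Lemma~\ref{lem:translate}, $\theta_\gamma(Z)=w$ for all $\gamma$.

The next lemma says that the weight $w$ can no longer be split.

\begin{lemma}\label{lem:nosplit}
Let $(\gamma_i)$ be a sequence in $\Gg_{x_0}$, let $\uu$ be an ultrafilter on $\N$, and let $\theta^\uu$ be the limit of the functions $\theta_{\gamma_i}$. Then $\theta^\uu(Z^\uu)=w$, and there is a unique component $Z_*\subseteq Z^\uu$ such that the moduli of the weights of all other components in $Z^\uu$ add up to at most $\kappa/10$.
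\end{lemma}
\begin{proof}
By Lemma~\ref{lem:limitpair}, the limit of the $\gamma_i$-translates is an eigenpair, so its energy is at most $\en_{\max}$. Let $Y$ be any component of $W'$, and let $w_Y$ be its weight for $(\xi,\eta)$. By Lemmas~\ref{lem:translate} and \ref{lem:limitpair}, the weights of the components in $Y^\uu$ add up to $w_Y$. Hence these components contribute at least $|w_Y|^t$ to the energy of the limit. It follows that the components in $Z^\uu$ contribute at most
\[
\en_{\max}-\sum_{Y\ne Z}|w_Y|^t=\en_{\max}-\en(\xi,\eta)+|w|^t<|w|^t+\varepsilon .
\]
Lemma~\ref{lem:concave} now gives $Z_*$. It is unique, as it is the only component in $Z^\uu$ whose weight has modulus greater than $\kappa/10$.
\end{proof}

We call $Z_*$ the \emph{heavy component} of the sequence $(\gamma_i)$ along $\uu$.

\subsection{Locating the heavy component}
Choose $\delta>0$ with $\delta^{1-s}\le\kappa/10$, and put
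\[
D_\gamma\coloneqq\{z\in Z:|\theta_\gamma(z)|\ge\delta\}.
\]
These sets have at most $\delta^{-s}$ points. In the situation of Lemma~\ref{lem:nosplit}, put $D\coloneqq[D_{\gamma_i}]$ and let $U\subseteq Z^\uu$ be a union of components. Lemmas~\ref{lem:tight}(1) and \ref{lem:nosplit} give
\begin{equation}\label{eq:dichotomy}
|\theta^\uu(U\cap D)-w|\le\kappa/5\ \text{ if }Z_*\subseteq U,\qquad\quad|\theta^\uu(U\cap D)|\le\kappa/5\ \text{ otherwise}.
\end{equation}

\begin{proposition}\label{prop:locate}
There is a map $c\colon\Gg_{x_0}\to Z$ such that $c(\gamma)\in D_\gamma$ for all $\gamma$, and such that for every sequence $(\gamma_i)$ and every ultrafilter $\uu$ on $\N$ the point $[c(\gamma_i)]$ lies in the heavy component.
\end{proposition}
\begin{proof}
Call a set $S\subseteq D_\gamma$ \emph{heavy} if $|\theta_\gamma(S)-w|<\kappa/4$, and \emph{light} if $|\theta_\gamma(S)|<\kappa/4$. Call it \emph{$R$-isolated} if its distance from $D_\gamma\setminus S$ exceeds $R$.

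\emph{Step 1: there is $R$ such that, for every $\gamma$, each $R$-isolated subset of $D_\gamma$ is heavy or light.} Otherwise there are $i$-isolated sets $S_i\subseteq D_{\gamma_i}$, $i\in\N$, that are neither. Let $\uu$ be a free ultrafilter. The set $S\coloneqq[S_i]$ is at infinite distance from $D\setminus S$, so $S=U\cap D$ for a union of components $U$. The number $\theta^\uu(S)=\lim_\uu\theta_{\gamma_i}(S_i)$ is at distance at least $\kappa/4$ from both $0$ and $w$. This contradicts \eqref{eq:dichotomy}.

\emph{Step 2: definition of $c$.} The union of two disjoint light $R$-isolated sets is $R$-isolated, and its mass has modulus less than $\kappa/2$. So it is not heavy, and by Step 1 it is light. On the other hand, $D_\gamma$ is not light, because $|\theta_\gamma(D_\gamma)-w|\le\kappa/10$. The maximal $R$-connected subsets of $D_\gamma$ are $R$-isolated and form a finite partition of $D_\gamma$. Hence one of them, say $S_\gamma$, is heavy. Choose $c(\gamma)\in S_\gamma$. Note that the diameter of $S_\gamma$ is at most $R\delta^{-s}$.

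\emph{Step 3: limits of $c$.} Let $(\gamma_i)$ and $\uu$ be given, and let $Z'$ be the component of $[c(\gamma_i)]$. By the bound on diameters, $S\coloneqq[S_{\gamma_i}]$ is contained in $Z'\cap D$. Also $|\theta^\uu(S)-w|\le\kappa/4$. The set $S'\coloneqq(Z'\cap D)\setminus S$ is at distance greater than $R$ from $S$, and at infinite distance from $D\setminus Z'$. So $S'=[S_i']$, where $S_i'\subseteq D_{\gamma_i}$ is $R$-isolated for almost all $i$. By Step 1, $\theta^\uu(S')$ is within $\kappa/4$ of $0$ or of $w$. Thus $\theta^\uu(Z'\cap D)$ is within $\kappa/2$ of $w$ or of $2w$, and its modulus is at least $\kappa/2$. By \eqref{eq:dichotomy}, $Z'=Z_*$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $(\Gg,\LL)$ be a twisted \'etale groupoid with compact unit space $X$, let $W$ be a space, and let $1\le p<q\le\infty$. Suppose that $(\Gg,\LL)$ has a nonzero bounded representation in $B^{\{p,q\}}_u(W)$. Then there are $x_0\in X$, a limit space $W'$ of $W$, a map $c\colon\Gg_{x_0}\to W'$, and $\rho$ and $N$ such that
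\begin{enumerate}
\item $c$ is $\rho$-controlled;
\item the arrows in any fibre of $c$ have at most $N$ different ranges.
\end{enumerate}
\end{theorem}
\begin{proof}
We take the map $c$ from Proposition~\ref{prop:locate}.

(1). Suppose that $c$ is not controlled. Then there are $m$ and arrows $\gamma_i\neq\gamma_i'$ in $\Gg_{x_0}$ with $\alpha_i\coloneqq\gamma_i'\gamma_i^{-1}\in K_m$ and $d(c(\gamma_i),c(\gamma_i'))\ge i$. Let $\uu$ be a free ultrafilter on $\N$. As $K_m$ is contained in a compact set, there are finitely many monomials such that at each point of $K_m$ one of them peaks. Hence a single monomial $n$ peaks at $\alpha_i$ for almost all $i$.

Let $(\xi_i,\eta_i)$ be a $\gamma_i$-translate of $(\xi,\eta)$. Then $(\Phi(n)\xi_i,\eta_i\Phi(n^*))$ is a $\gamma_i'$-translate for almost all $i$. By Lemma~\ref{lem:limitop}, the limit of these eigenpairs is $(\Phi(n)\xi^\uu,\eta^\uu\Phi(n^*))$. The eigenpair $(\xi^\uu,\eta^\uu)$ lies over $x\coloneqq\lim_\uu\rg(\gamma_i)$, and $(n^*n)(x)=1$ by continuity. So $n$ peaks at an arrow in $\Gg_x$. By Lemma~\ref{lem:translate}, the two limit eigenpairs give the same weight to every component. Therefore the sequences $(\gamma_i)$ and $(\gamma_i')$ have the same heavy component. By Proposition~\ref{prop:locate}, the distance between $[c(\gamma_i)]$ and $[c(\gamma_i')]$ is finite, which is a contradiction.

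(2). Let $\gamma_1,\dots,\gamma_l$ have distinct ranges and satisfy $c(\gamma_j)=z$ for all $j$. Let $(\xi_j,\eta_j)$ be a $\gamma_j$-translate. Since $z\in D_{\gamma_j}$ and $|\eta_j(z)|\le1$, we have $|\xi_j(z)|\ge\delta$. Choose $k_j\in C(X,[0,1])$ with disjoint supports and with $k_j(\rg(\gamma_j))=1$, and consider the rows $\zeta_j\coloneqq\delta_z\Phi(k_j)$. By \ref{E1},
\[
\langle\zeta_j,\xi_j\rangle=\langle\delta_z,\Phi(k_j)\xi_j\rangle=\xi_j(z).
\]
As $\|\xi_j\|_q\le\|\xi_j\|_p\le1$, this gives $\|\zeta_j\|_{q'}\ge\delta$. On the other hand, $\|\sum_j\pm\zeta_j\|_{q'}\le C$ for every choice of signs, because $\|\sum_j\pm k_j\|_\infty\le1$. The space $\ell^{q'}(W')$ has cotype $r\coloneqq\max\{2,q'\}$ with a constant $A$ that depends only on $q'$, see \cite[Section 6.2]{AK}. Hence
\[
\delta\,l^{1/r}\le\Big(\sum_j\|\zeta_j\|_{q'}^r\Big)^{1/r}\le A\max_\pm\Big\|\sum_j\pm\zeta_j\Big\|_{q'}\le AC ,
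\]
and so $l\le(AC/\delta)^r$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $P$ have at least two elements, and suppose that a twisted \'etale groupoid $(\Gg,\LL)$ with compact unit space has a nonzero bounded representation in $B^P_u(W)$. Then there is a nonempty closed invariant set of units $X_0$ such that $\Gg_x\preceq W$ for every free $x\in X_0$. In particular, Theorem~\ref{thmx:A} holds.
\end{corollary}
\begin{proof}
Choose $p<q$ in $P$. The canonical map $B^P_u(W)\to B^{\{p,q\}}_u(W)$ is contractive and injective, so Theorem~\ref{thm:main} applies. Let $X_0$ be the closure of the orbit of $x_0$.

Let $x\in X_0$ be free and let $F\subseteq\Gg_x$ be finite. Choose an open bisection around each $\gamma\in F$, and for $x'$ near $x$ let $\gamma(x')$ be its arrow with source $x'$. The arrows in $F$ have distinct ranges, and the sets $K_m$ are open. So if $x'$ is close enough to $x$, then the arrows $\gamma(x')$, $\gamma\in F$, have distinct ranges, and $d(\gamma(x'),\gamma'(x'))\le d(\gamma,\gamma')$ for $\gamma,\gamma'\in F$. We may take $x'=\rg(\beta)$ with $\beta\in\Gg_{x_0}$. Then $\gamma\mapsto c(\gamma(x')\beta)$ is a $(\rho,N)$-regular map from $F$ to $W'$. Its image is finite, so it injects into $W$ with the same distances. Thus $\Gg_x\preceq W$.

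Theorem~\ref{thmx:A} follows by Remark~\ref{rem:embed} and Lemma~\ref{lem:global}.
\end{proof}

\begin{remark}\label{rem:contractive}
Let $\Gg$ be ample, let $p\in[1,\infty)\setminus\{2\}$, and let $\Phi\colon F^p(\Gg)\to B^{\{p\}}_u(W)$ be unital and contractive. Then $\Phi$ takes $C(X)$ to diagonal matrices. By Lamperti's theorem it takes compact open bisections to partial permutation matrices with unimodular weights, see \cite[Theorem 2.28]{BKM}. These have finite propagation, since they can be approximated to within less than $1$ by matrices that do. So $\Phi$ is a bounded representation in $B^P_u(W)$ for every $P$, and Corollary~\ref{cor:main} applies. Together with Example~\ref{ex:Cuntz} below, this recovers \cite[Corollary D]{GG}.
\end{remark}

\section{Applications}\label{sec:app}

Throughout this section $P\subseteq[1,\infty]$ has at least two elements.

\subsection{A converse}

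\begin{theorem}\label{thm:converse}
Let $(\Gg,\LL)$ be a twisted \'etale groupoid with compact unit space. Assume that $\Gg$ is principal, or that it is minimal and has a free unit. For a countable group $\Lambda$ the following are equivalent:
\begin{enumerate}
\item there is a regular map $\Gg_x\to\Lambda$ for some free unit $x$;
\item there is a nonzero contractive homomorphism $F^P_\red(\Gg,\LL)\to M_n(B^P_u(\Lambda))$ for some $n$;
\item $(\Gg,\LL)$ has a nonzero bounded representation in $M_n(B^P_u(\Lambda))$ for some $n$.
\end{enumerate}
Moreover, Theorem~\ref{thmx:B} holds.
\end{theorem}
\begin{proof}
A regular map $V\to\Lambda$ whose fibres have at most $n$ points lifts to an injective controlled map $V\to\Lambda\times\{1,\dots,n\}$. Transporting matrices along this lift and extending them by zero gives an isometric homomorphism $B^P_u(V)\to M_n(B^P_u(\Lambda))$. For $V=\Gg_x$ we compose it with the regular representation at $x$ and obtain (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is clear.

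Assume (3). Under either hypothesis on $\Gg$, the set $X_0$ of Corollary~\ref{cor:main} contains a free unit $x$. Then $\Gg_x\preceq\Lambda\times\{1,\dots,n\}$, and hence $\Gg_x\preceq\Lambda$. Lemma~\ref{lem:global} with $\Hh=\Lambda$ gives (1).

In Theorem~\ref{thmx:B}, the implication (1)$\Rightarrow$(2) is the case $V=\Gamma$ of the first paragraph, and (2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(1) we use the groupoid $\Gg=\Gamma\ltimes\beta\Gamma$. It is principal, and its source fibres are copies of $\Gamma$. The algebra $\Cc(\Gg)$ is the dense subalgebra of $B^P_u(\Gamma)$ formed by the matrices of finite propagation, and its monomials are weighted partial permutations. So a nonzero bounded homomorphism on $B^P_u(\Gamma)$ is a nonzero bounded representation of $\Gg$.
\end{proof}

\subsection{Cuntz algebras and self-similar actions}\label{sub:Cuntz}
We use the notation of \cite{KM}. For a twisted self-similar action $(G,E,\sigma)$, the algebras $\OO^Q(G,E,\sigma)$, $\OO^Q_\red(G,E,\sigma)$ and $\OO^Q_\ess(G,E,\sigma)$ are the corresponding algebras of a twisted groupoid $(\Gg(G,E),\LL_\sigma)$. This groupoid is minimal and topologically free exactly when the conditions (Min), (Evr) and (Cyc) of \cite[Table 1]{KM} hold. Its unit space is compact when $E^0$ is finite. So Theorem~\ref{thmx:A} gives the following.

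\begin{corollary}
Let $(G,E,\sigma)$ and $(G',E',\sigma')$ be countable twisted self-similar actions. Assume that $E^0$ is finite and that $(G,E)$ satisfies \textup{(Min)}, \textup{(Evr)} and \textup{(Cyc)}. If for some $Q$ there is a nonzero bounded homomorphism from $\OO^Q(G,E,\sigma)$ to $\OO^P_\red(G',E',\sigma')$ or to $\OO^P_\ess(G',E',\sigma')$, then $\Gg(G,E)_x\preceq\Gg(G',E')$ for every free boundary path $x$.
\end{corollary}

\begin{example}\label{ex:Cuntz}
The fibre of the Cuntz groupoid $\Gg_2$ over $y\in\{0,1\}^\N$ consists of the triples $(z,k,y)$. Its Cayley graph joins $(z,k,y)$ to $(z',k-1,y)$, where $z'$ is the shift of $z$. This graph is the trivalent tree. So every source fibre of $\Gg_2^m$ is a product of $m$ trivalent trees. Such a product contains $\Z^m$ and has asymptotic dimension $m$, see \cite{BD}. Hence $\asdim(\Gg_2^m)_x=\asdim\Gg_2^m=m$ for all $x$. The groupoid $\Gg_2^m$ is minimal and has free units.
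\end{example}

\begin{example}\label{ex:adding}
Let $E_d$ be the graph with one vertex and with the edge set $\{0,1\}^d$, and let $\Z^d$ act on it by addition with carry. The boundary path space is $\Z_2^d$, where $\Z_2$ denotes the $2$-adic integers. The groupoid $\Gg\coloneqq\Gg(\Z^d,E_d)$ is the reduction to $\Z_2^d$ of the transformation groupoid for the action of $\Gamma\coloneqq\Z[\frac12]^d\rtimes\Z$ on $\mathbb Q_2^d$ by the maps $(b,k)y=2^ky+b$. It is minimal, and all but countably many units are free.

The group $\Gamma$ also acts isometrically on the hyperbolic space $\mathbb H^{d+1}=\R^d\times(0,\infty)$, by $(b,k)(v,h)=(2^kv+b,2^kh)$. Put $o\coloneqq(0,1)$, identify $\Gg_y$ with $\{\gamma\in\Gamma:\gamma y\in\Z_2^d\}$, and consider the map
\[
f\colon\Gg_y\to\mathbb H^{d+1},\qquad f(b,k)\coloneqq(b,k)^{-1}o=(-2^{-k}b,2^{-k}).
\]
For each $k$, the admissible $b$ form a single coset of $\Z^d$. So the image of $f$ is coarsely dense, uniformly in $y$. The distance between $f(\gamma)$ and $f(\gamma')$ equals the distance between $o$ and $\alpha o$, where $\alpha\coloneqq\gamma'\gamma^{-1}$. The element $\alpha=(b,k)$ maps some point of $\Z_2^d$ into $\Z_2^d$, which forces $b\in2^{\min\{k,0\}}\Z^d$. Among such elements, $\alpha o$ stays bounded if and only if $\alpha$ ranges over a finite set. Thus $f$ is a coarse equivalence, uniformly in $y$. Since $\asdim\mathbb H^{d+1}=d+1$, see \cite{BuS}, we get $\asdim\Gg_y=\asdim\Gg=d+1$.
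\end{example}

\begin{proof}[Proof of Theorem~\ref{thmx:C}]
If $m\le n$, then $f\mapsto f\otimes1$ is an isometric homomorphism $F^P_\red(\Gg_2^m)\to F^P_\red(\Gg_2^n)$. All the other assertions follow from Theorem~\ref{thmx:A}, Lemma~\ref{lem:asdim}, and Examples~\ref{ex:Cuntz} and \ref{ex:adding}.
\end{proof}

\subsection{AF-embeddings}\label{sub:AF}
A second countable ample groupoid $\Hh$ is \emph{AF} if each of its compact subsets is contained in a compact open principal subgroupoid. The source fibres of such a subgroupoid have bounded cardinality, so $\asdim\Hh=0$.

\begin{proof}[Proof of Theorem~\ref{thmx:D}]
In each of the three cases the source algebra comes from a minimal groupoid $\Gg$ with compact unit space and with a free unit $x$. In case (3) this is the groupoid $\Gg_0(\Gamma,E)$ of \cite{KM}. It is minimal because it contains the tail equivalence relation, and it is topologically free because faithful actions satisfy (Evr), see \cite[Table 1]{KM}.

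Suppose that a nonzero bounded homomorphism into an AF $L^P$-algebra exists. By Corollary~\ref{cor:main} and Lemma~\ref{lem:asdim}, $\asdim\Gg_x=0$. So for every symmetric compact set $K\subseteq\Gg$ that contains the units there is $S$ such that
\begin{equation}\label{eq:finite}
\Big|\bigcup_{j\ge1}K^j\beta\Big|\le S\qquad\text{for all }\beta\in\Gg_x .
\end{equation}

(1). Let $K$ be also open. By \eqref{eq:finite}, the open set $K^{S+1}\setminus K^S$ contains no arrow with source in the orbit of $x$. This orbit is dense, so $K^{S+1}=K^S$. Hence $K^S$ is a compact open principal subgroupoid, and $\Gg$ is AF. The converse is trivial.

(2), (3). Let $\Gamma_0\subseteq\Gamma$ be a finitely generated subgroup. Let $K$ consist of the units and of all arrows given by a finite symmetric generating set of $\Gamma_0$. By \eqref{eq:finite}, the points of a dense set of units have $\Gamma_0$-orbits of size at most $S$. There are only finitely many subgroups of index at most $S$ in $\Gamma_0$. Their intersection has finite index and fixes a dense set pointwise. It is trivial because the action is faithful, so $\Gamma_0$ is finite.
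\end{proof}

The conclusion of Theorem~\ref{thmx:A} is coarse, and by Theorem~\ref{thm:converse} this is all that can be said when the target is a uniform Roe algebra. For a fixed second countable target one may hope for a topological conclusion, as in the contractive case \cite{GG}.

\begin{question}
Let $\Gg$ and $\Hh$ be minimal, topologically free, second countable, ample Hausdorff groupoids with compact unit spaces. Suppose that there is a nonzero bounded homomorphism $F^P(\Gg)\to F^P_\red(\Hh)$. Must there be a nonzero homomorphism into a matrix algebra over $F^P_\red(\Hh)$ that takes monomials to monomials?
\end{question}

\appendix
\section{An algebraic counterpart}

The Steinberg algebra of $\Gg_2^m$ over a field $K$ is the tensor power $L_{2,K}^{\otimes m}$ of the Leavitt algebra. Homomorphisms between these algebras need not be bounded in any sense, so Theorem~\ref{thmx:C} does not apply to them. Brownlowe and S{\o}rensen \cite{BS} proved that $L_{2,\Z}\otimes L_{2,\Z}$ has no unital $*$-embedding into $L_{2,\Z}$, and left the case of fields open. It can be settled by the device that Resco \cite{Resco} used to bound transcendence degree by global dimension. The argument is short and may be known to experts, but we have not seen it applied to this question.

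\begin{lemma}\label{lem:Resco}
Let $B$ be a unital $K$-algebra, let $S\coloneqq K[t_1,\dots,t_m]$, and let $F$ be the field of fractions of $S$. If there is an injective, not necessarily unital, $K$-algebra homomorphism $\varphi\colon S\to B$, then $R\coloneqq B\otimes_KF$ has left global dimension at least $m$.
\end{lemma}
\begin{proof}
Put $e\coloneqq\varphi(1)$ and $z_j\coloneqq\varphi(t_j)\otimes1-e\otimes t_j$. The $z_j$ commute and act on $Re=Be\otimes_KF$ by right multiplication. Their Koszul complex consists of projective left $R$-modules and has length $m$. Its homology is $\operatorname{Tor}_*^{S\otimes_KF}(Be\otimes_KF,F)=\operatorname{Tor}^S_*(Be,F)$. This vanishes in positive degrees, because $F$ is flat over $S$. So the complex is a projective resolution of $M\coloneqq Be\otimes_SF$, and
\[
\operatorname{Ext}^m_R(M,R)\cong eR\Big/\sum_jz_jeR\cong F\otimes_SeB .
\]
By flatness, the last group contains $F\otimes_S\varphi(S)\cong F\ne0$.
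\end{proof}

\begin{theorem}
Let $K$ be any field. A nonzero $K$-algebra homomorphism $L_{2,K}^{\otimes m}\to L_{2,K}^{\otimes n}$ exists if and only if $m\le n$.
\end{theorem}
\begin{proof}
If $m\le n$, take $a\mapsto a\otimes1$. Conversely, $L_{2,K}^{\otimes m}$ is simple, so a nonzero homomorphism is injective. The copies of one Leavitt generator in the $m$ tensor factors generate a polynomial algebra in $m$ variables. By Lemma~\ref{lem:Resco}, $L_{2,F}^{\otimes n}$ then has global dimension at least $m$, where $F=K(t_1,\dots,t_m)$. On the other hand, $L_{2,F}$ is a universal localisation of a free algebra, so it has a projective bimodule resolution of length one, see \cite{BeD,AC}. Tensoring $n$ such resolutions shows that $L_{2,F}^{\otimes n}$ has global dimension at most $n$.
\end{proof}

\end{document}
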